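\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\LL}{\mathcal L}
\newcommand{\TT}{\mathcal T}
\newcommand{\GG}{\mathcal G}
\newcommand{\DD}{\mathcal D}
\newcommand{\Sch}{\mathcal S}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\z}{\mathbf z}
\newcommand{\xib}{\boldsymbol\xi}
\newcommand{\etab}{\boldsymbol\eta}
\newcommand{\bfE}{\mathbf E}
\newcommand{\hE}{\mathbf h^1_{\mathbf E}}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

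\begin{document}

\title[The local multi-norm Hardy space]{A short proof of the characterizations\\ of the local Hardy space\\ for multi-norm structures on $\R^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hejna, Nagel and Ricci attached a local Hardy space $\hE(\R^d)$ to a multi-norm structure with any number of dilations, and characterized it by square functions, by Riesz transforms and by atoms. We give a short proof of these characterizations. All the square functions are treated together, by one symbol estimate and an absorption argument in $L^1$. The uniform bound for atoms follows from an $L^p$ estimate with $p$ close to $1$, and needs no covering lemma of Journ\'e type. The proof also yields a single class of $L^1$-equivalent square functions containing those of tensor and of convolution type, which answers a question of the three authors.
\end{abstract}

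\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{S1}

This paper gives a short proof of the main results of Hejna, Nagel and Ricci \cite{HNR} on the local Hardy space of a multi-norm structure. They showed that several kinds of Littlewood--Paley square functions, a system of Riesz transforms, and a class of atoms all describe the same space. We collect these statements in Theorem \ref{main}. We prove them for any number of dilations and for the same atoms, without relying on any result of \cite{HNR}.

The definitions are given in Section \ref{S2}, and we first recall the background. In one-parameter theory the frequency space is cut into dyadic annuli, and the local Hardy space is that of Goldberg \cite{Go}. In product theory it is cut into products of annuli, and the atoms of Chang and R.~Fefferman \cite{CF} are attached to arbitrary open sets. Multi-norm structures lie between the two. They come from composing Calder\'on--Zygmund operators with different homogeneities, a problem studied by Phong and Stein \cite{PS} for two homogeneities and by Nagel, Ricci, Stein and Wainger \cite{NRSW} for any number. Hardy spaces for two homogeneities appear in \cite{HLLRS}, and for the related flag structures in \cite{HLS}. As far as we know, \cite{HNR} contains the only earlier proof of Theorem \ref{main}.

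Two parts of that proof are long. The first is the comparison of square functions. Following Rychkov \cite{Ry}, it constructs reproducing formulas with many vanishing moments, and it is carried out separately for each kind of square function. We show instead that all the multipliers involved satisfy one inequality, \eqref{adm}. This gives a pointwise upper bound. The lower bound follows from a finite reproducing formula, obtained by division, and from the Cauchy--Schwarz inequality. The tools here are known ones: Peetre's maximal function \cite{Pe}, a Tauberian condition as in \cite{BPT}, and the absorption device of Str\"omberg and Torchinsky \cite{ST}. We absorb after integrating, so that the necessary a priori finiteness comes from a simple regularization.

The second long part is the proof that atoms belong to the space. Their constituent pieces have no smoothness, and such atoms are usually handled with Journ\'e's covering lemma \cite{Jo,Pi,CS}; see \cite{HYZ} for a recent instance. In \cite[\S\S10--12]{HNR} an $n$-parameter form of that lemma is combined with kernel estimates and an induction over sets of variables. Our replacement is the following observation. The part of the square function of an atom that comes from scales $r$ steps coarser than those of its pieces is needed only on a set of measure $O(2^{Cr}|\Omega|)$. Its $L^p$ norm gains a factor $2^{-\lambda r}$, \emph{with $\lambda$ independent of $p>1$}. For $p$ near $1$, H\"older's inequality therefore gives a convergent geometric series. We keep from \cite{HNR} the use of inclusion--exclusion and the grouping of rectangles by their projections. Journ\'e's lemma has been avoided before in other problems: for paraproducts in \cite{MPTT}, where a similar scale of enlarged sets is used, for dyadic product $H^1$ in \cite{Tr}, and for flag singular integrals in \cite{HLS}.

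The remaining steps follow established lines. The atomic decomposition is the stopping-time argument of \cite{CF}, applied to a reproducing formula like those in \cite{FJ}. The Riesz transforms are treated by the randomization argument of \cite{CFLY,HNR}.

\section{Basic definitions and outline of the paper}\label{S2}

Let $\N=\{0,1,\dots\}$ and $\R_+=[0,\infty)$. Write $\R^d=\R^{d_1}\times\dots\times\R^{d_n}$ and $\x=(\x_1,\dots,\x_n)$, where $\x_i=(x_h)_{h\in E_i}$. Fix exponents $\lambda_1,\dots,\lambda_d>0$, let $\lambda=\min_h\lambda_h$, and put
\[
t\cdot\x_i=(t^{\lambda_h}x_h)_{h\in E_i},\qquad |\x_i|=\sum_{h\in E_i}|x_h|^{1/\lambda_h},\qquad q_i=\sum_{h\in E_i}\lambda_h .
\]
The Euclidean norm is $\|\cdot\|$. For $L=(\ell_1,\dots,\ell_n)\in\Z^n$ let $2^L\x=(2^{\ell_i}\cdot\x_i)_i$. For $g$ on $\R^{d_i}$ let $g^{(-\ell)}(\x_i)=2^{\ell q_i}g(2^\ell\cdot\x_i)$. For $\alpha\in\N^d$ let $[\alpha]\in\R^n_+$ have entries $[\alpha]_i=\sum_{h\in E_i}\lambda_h\alpha_h$. For vectors of scales, $|u|=\max_i|u_i|$, while $u^+$, $\lfloor u\rfloor$ and $\le$ are taken entrywise. A maximum over the empty set is $0$. The operator with Fourier multiplier $m$ is denoted by $T_m$.

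Fix a \emph{standard matrix} $\bfE=(e(j,k))$. This means that its entries are positive and
\begin{equation}\label{std}
e(j,j)=1,\qquad e(j,l)\le e(j,k)e(k,l),\qquad e(j,k)e(k,j)>1\ \text{ if }j\ne k .
\end{equation}
It defines dilations $\widehat\delta^i_t\xib=(t^{e(j,i)}\cdot\xib_j)_j$ and norms $\widehat N_i(\xib)=\max_j|\xib_j|^{1/e(j,i)}$.

\subsection{Scales}
For $t\in\R^n_+$ define
\[
\nu_i(t)=\max_k\frac{t_k}{e(k,i)},\qquad
D(t)=\Big\{k:\ t_k>0\ \text{ and }\ t_k>\frac{t_j}{e(j,k)}\ \text{ for all }j\neq k\Big\}.
\]
With $\pi(\xib)=(\log_2^+|\xib_i|)_i$, we abbreviate $\nu(\pi(\xib))$ to $\nu(\xib)$. Thus $2^{\nu_i(\xib)}=\max\{1,\widehat N_i(\xib)\}$. The set of scales is
\[
\LL=\{L\in\N^n:\ L=\lfloor\nu(L)\rfloor\},
\]
and $D_L=D(L)$ is the set of \emph{dotted} indices of $L$. These are the objects defined in \cite{HNR}; see Remark \ref{same}. There $\LL$ is split further into finitely many sets $\LL_S$. The index $S$ is either $\emptyset$ or a partition of $\{1,\dots,n\}$ with one marked element in each block. If $D(S)$ is the set of marked elements, then $D_L=D(S)$ for all $L\in\LL_S$. We use no other property of this splitting.

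The class $\mathcal M_\infty(\bfE)$ of \emph{multi-norm multipliers} consists of the smooth functions $m$ with $|\partial^\alpha m(\xib)|\le C_\alpha2^{-[\alpha]\cdot\nu(\xib)}$ for all $\alpha$. The operators $T_m$ are the multi-norm singular integrals of \cite{NRSW}.

\subsection{Dyadic rectangles}
Fix integers $\kappa(\ell,h)$, nondecreasing in $\ell\in\N$, with $\kappa(0,h)=0$ and $|\kappa(\ell,h)-\ell\lambda_h|$ bounded. For $L\in\N^n$, let $\D^L$ be the family of products of half-open dyadic intervals whose $h$-th side, $h\in E_i$, has length $2^{-\kappa(\ell_i,h)}$. A rectangle $R$ is always considered together with its scale $L(R)$.\footnote{A set may occur at several scales. Adding the corresponding pre-atoms turns an atom as defined below into one indexed by sets.} Let $\D_S=\bigcup_{L\in\LL_S}\D^L$. For $\tau>0$, let $2^\tau\circ R$ be the box concentric with $R$ whose sides are $2^\tau$ times as long. Any other fixed factors greater than $1$, possibly depending on $h$ and $S$, would serve equally well.

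\subsection{Square functions}
Let $\theta=(\theta_L)_{L\in I}$, $I\subseteq\N^n$, be a family of Schwartz functions. Its square function and the Plancherel--P\'olya variant are
\[
S_\theta f=\Big(\sum_{L\in I}|T_{\theta_L}f|^2\Big)^{1/2},\qquad
S^{\rm PP}_\theta f=\Big(\sum_{L\in I}\sum_{R\in\D^L}\sup_R|T_{\theta_L}f|^2\,\one_R\Big)^{1/2}.
\]
Let $\{\varphi_{i,\ell}\}_{\ell\in\N}$ be bounded in $\Sch(\R^{d_i})$ and $\{\rho_{i,\ell}\}_{\ell\in\N}$ bounded in $\Sch(\R^d)$, all with integral $1$. Define
\[
u_{i,\ell}(\xib)=\widehat{\varphi_{i,\ell}}(2^{-\ell}\cdot\xib_i)\ \text{ (tensor case)},\qquad
u_{i,\ell}(\xib)=\widehat{\rho_{i,\ell}}(\widehat\delta^i_{2^{-\ell}}\xib)\ \text{ (convolution case)}.
\]
Put $u_{i,-1}=0$ and $v_{i,\ell}=u_{i,\ell}-u_{i,\ell-1}$. The families of \emph{tensor type} and of \emph{convolution type} are
\begin{equation}\label{fam1}
\theta_L=\prod_{i\in D_L}v_{i,\ell_i}\prod_{i\notin D_L}u_{i,\ell_i},\qquad L\in\LL .
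\end{equation}
In the convolution case one also considers
\begin{equation}\label{fam2}
\theta_L=\prod_{i=1}^nv_{i,\ell_i},\qquad L\in\N^n .
\end{equation}

\subsection{Atoms}
A function has \emph{cancellation in $\x_k$} if its integral in $\x_k$ vanishes for almost all values of the other variables.

\begin{definition}\label{atom}
If $D(S)$ has at most one element, an \emph{$(S,\tau)$-atom} is a function $a$ supported in $2^\tau\circ R$ for some $R\in\D_S$, with $\|a\|_2\le|R|^{-1/2}$ and with cancellation in $\x_k$ for $k\in D(S)$.

Otherwise an \emph{$(S,\tau)$-atom} is a sum $a=\sum a_R$ of \emph{pre-atoms}. The sum is over the rectangles $R\in\D_S$ contained in an open set $\Omega$, which lies in $2^\tau\circ Q$ for some $Q\in\D^0$, and it is required that:
\begin{enumerate}[(1)]
\item $a_R$ is supported in $2^\tau\circ R$;
\item $a_R$ has cancellation in $\x_k$ for each $k\in D(S)$;
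\item $\sum_j\|\sum_{R\in\DD_j}a_R\|_2^2\le|\Omega|^{-1}$ for every partition $\{\DD_j\}$ of these rectangles.
\end{enumerate}
\end{definition}

By (3) and the Cauchy criterion, $\sum a_R$ converges unconditionally in $L^2$.

\subsection{Riesz transforms}
Let $\|\xib\|_{(i)}$ be the $\widehat\delta^i$-homogeneous function of degree one that equals $1$ on the Euclidean unit sphere. It is smooth away from $0$. Let $\omega_i\in C_c^\infty(\R^d)$ equal $1$ near $0$. Put $\sigma_{i,0}=1$ and
\[
\sigma_{i,h}(\xib)=(1-\omega_i(\xib))\,\xi_h\,\|\xib\|_{(i)}^{-\lambda_he(j,i)}\qquad(h\in E_j).
\]
The \emph{multi-norm Riesz transforms} are $\mathcal R_{\mathbf h}=T_{\sigma_{1,h_1}}\cdots T_{\sigma_{n,h_n}}$, where $\mathbf h\in\{0,\dots,d\}^n$.

\subsection{The theorem}

\begin{theorem}[Hejna--Nagel--Ricci]\label{main}
Fix $\tau>0$ and a family $\theta$ as in \eqref{fam1} or \eqref{fam2}. For $f\in\Sch'(\R^d)$ the following quantities, finite or infinite, are comparable with constants independent of $f$:
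\begin{enumerate}[\rm(a)]
\item $\|S_\theta f\|_1$;
\item $\|S^{\rm PP}_\theta f\|_1$;
\item $\inf\sum_j|\beta_j|$, over all representations $f=\sum_j\beta_ja_j$ in $\Sch'$ by $(S_j,\tau)$-atoms $a_j$;
\item $\sum_{\mathbf h}\|\mathcal R_{\mathbf h}f\|_1$.
\end{enumerate}
The space $\hE(\R^d)$ on which they are finite is thus independent of $\theta$ and $\tau$. It embeds continuously in $L^1$, and $T_m$ is bounded on it for every $m\in\mathcal M_\infty(\bfE)$.
\end{theorem}

Sections \ref{S3} and \ref{S4} are preparatory. Section \ref{S5} treats (a) and (b), Sections \ref{S6} and \ref{S7} treat (c) and the embedding, and Section \ref{S8} treats (d) and the operators $T_m$.

Outside Section \ref{S8} we quote only two classical inequalities. Let $M$ be the composition of the $d$ one-dimensional uncentered Hardy--Littlewood maximal operators. Almost everywhere it dominates averages over boxes containing the point, taken in all the variables or only in some. The inequality of C.~Fefferman and Stein \cite{FS}, applied in each variable, gives
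\begin{equation}\label{FS}
\Big\|\Big(\sum_j(Mg_j)^s\Big)^{1/s}\Big\|_p\lesssim\Big\|\Big(\sum_j|g_j|^s\Big)^{1/s}\Big\|_p,\qquad 1<p,s<\infty .
\end{equation}
Next let $\psi_i\in\Sch(\R^{d_i})$ have integral zero. For $H\subseteq\{1,\dots,n\}$ and $V\in\N^H$, let $\Psi_V$ be convolution with $\bigotimes_{i\in H}\psi_i^{(-V_i)}$ in the variables $\x_H=(\x_i)_{i\in H}$. The Hilbert-valued Littlewood--Paley inequality, applied in each block (see \cite{St,FoS,RFS}), gives
\begin{equation}\label{LP}
\Big\|\Big(\sum_j\sum_{V\in\N^H}|\Psi_Vg_j|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_j|g_j|^2\Big)^{1/2}\Big\|_p,\qquad 1<p<\infty .
\end{equation}

\section{The multi-norm scales}\label{S3}

The map $\nu$ is monotone and Lipschitz, and $t\le\nu(t)$. By \eqref{std} and the definition of $\LL$,
\begin{equation}\label{cone}
\frac{\nu_k(t)}{e(k,i)}\le\nu_i(t)\quad(t\in\R_+^n),\qquad\quad \frac{\ell_k}{e(k,i)}<\ell_i+1\quad(L\in\LL).
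\end{equation}
In particular $\nu(\nu(t))=\nu(t)$. For $L\in\LL$ define the \emph{tube}
\[
\TT_L=\{J=(j_1,\dots,j_n)\in\N^n:\ J\le L,\ j_k=\ell_k\text{ for }k\in D_L\}.
\]

\begin{lemma}\label{geom}\quad
\begin{enumerate}[\rm(a)]
\item $\nu_i(t)=\max_{k\in D(t)}t_k/e(k,i)$. Hence $L\in\LL$ is determined by $D_L$ and the entries $\ell_k$, $k\in D_L$.
\item If $0\le u\le\nu(t)$ and $u_k=t_k$ for $k\in D(t)$, then $\nu(u)=\nu(t)$ and $D(u)=D(t)$.
\item The tubes partition $\N^n$, and $\lfloor\nu(J)\rfloor=L$ for $J\in\TT_L$.
\item If $L\in\LL$, and $u$ is an element of $\LL$ or a value of $\nu$, then
\[
|(L-u)^+|\le C\Big(1+\max_{k\in D_L}(\ell_k-u_k)^+\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $t\neq0$.

(a) Suppose that $k$ attains the maximum defining $\nu_i(t)$ and $k\notin D(t)$. Then $t_{k'}\ge e(k',k)t_k>0$ for some $k'\neq k$, and by \eqref{std} $k'$ also attains the maximum. If this step could be repeated forever, we would find a cycle $k_0,k_1,\dots,k_s=k_0$ with $k_1\ne k_0$ and
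\[
1\ge\prod_{j<s}e(k_{j+1},k_j)\ge e(k_0,k_1)e(k_1,k_0)>1 .
\]

(b) We have $\nu(u)\le\nu(\nu(t))=\nu(t)$, and (a) gives the reverse inequality. For each $j$ choose $k'\in D(t)$ with $u_j\le\nu_j(t)=u_{k'}/e(k',j)$. If $j\notin D(t)$, then $k'\neq j$, so $j\notin D(u)$. If $k\in D(t)$ and $j\ne k$, then
\[
\frac{u_j}{e(j,k)}\le\frac{t_{k'}}{e(k',j)e(j,k)}<t_k=u_k .
\]
The strict inequality follows from \eqref{std} if $k'=k$, and from \eqref{std} and $k\in D(t)$ otherwise. So $k\in D(u)$.

(c) Given $J$, put $L=\lfloor\nu(J)\rfloor$. Then $J\le L\le\nu(J)$, with equality in the entries in $D(J)$. By (b), $L\in\LL$ and $J\in\TT_L$. Conversely, if $J\in\TT_L$, then (b) gives $\nu(J)=\nu(L)$.

(d) We may assume $L\ne0$. For each $i$, (a) gives $k\in D_L$ with $\ell_i\le\ell_k/e(k,i)$. By \eqref{cone}, $\ell_i-u_i\le(\ell_k-u_k)/e(k,i)+1$.
\end{proof}

\begin{remark}\label{same}
In \cite[\S3]{HNR} the dotted set of $t\neq0$ is the smallest set of marks of a partition in which the mark of each block attains $\nu_i(t)$ for all $i$ in that block. An index $k\in D(t)$ is the only one attaining $\nu_k(t)$, so it must be marked, and by (a) these marks suffice. So the dotted set is $D(t)$.\footnote{By (b), $t$ is a limit of interior points of $\{u:D(u)=D(t)\}$. Hence it makes no difference that \cite{HNR} keeps only the partitions whose cones have nonempty interior.} The scales of \cite{HNR} are the $L\in\N^n$ such that $D(L+\mathbf e_j)\neq D(L)$ for every $j\notin D(L)$. If $\ell_j+1\le\nu_j(L)$, then $D(L+\mathbf e_j)=D(L)$ by (b), and otherwise $j\in D(L+\mathbf e_j)$. So these scales form our set $\LL$.
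\end{remark}

\section{Littlewood--Paley families and a reproducing formula}\label{S4}

\subsection{Admissible families}

\begin{definition}
A family $\theta=(\theta_L)_{L\in I}$ of smooth functions, $I\subseteq\N^n$, is \emph{admissible} if there is $\eps>0$ such that, for all $\alpha$ and $N$,
\begin{equation}\label{adm}
|\partial^\alpha\theta_L(\xib)|\le C_{\alpha,N}\,2^{-[\alpha]\cdot\nu(\xib)}\,2^{-\eps|L-\nu(\xib)|}\,2^{-N|(\nu(\xib)-L)^+|}.
\end{equation}
It is \emph{nondegenerate} if there is $c>0$ such that for every $\xib$ some $L\in I$ has $|\theta_L(\xib)|\ge c$.
\end{definition}

Since $2^{|\nu(\xib)|}$ lies between two positive powers of $1+\|\xib\|$, up to constants, each $\theta_L$ is a Schwartz function. For the same reason, if $g\in\Sch$, every Schwartz norm of $\theta_Lg$ is $O(2^{-\eps|L|})$. Also $\sum_L|\theta_L|^s\le C_s$ for every $s>0$. Taking $s=1/2$, we see that an admissible family with $\sum_L\theta_L=1$ is nondegenerate.

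\begin{lemma}\label{ex}
The following families are admissible.
\begin{enumerate}[\rm(i)]
\item $\theta_L(\xib)=g_L(2^{-L}\xib)$, $L\in\LL$, where the $g_L$ are bounded in $\Sch(\R^d)$ and $g_L$ vanishes on $\{\etab_k=0\}$ for each $k\in D_L$.
\item $\theta_L(\xib)=\prod_ig_{i,L}(\widehat\delta^i_{2^{-\ell_i}}\xib)$, $L\in I$, where the $g_{i,L}$ are bounded in $\Sch(\R^d)$ and $g_{k,L}(0)=0$ for $k\in Z_L$. Here either $I=\LL$ and $Z_L=D_L$, or $I=\N^n$ and $Z_L=\{k:\ell_k>0\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (i) put $Z_L=D_L$. Write $\nu=\nu(\xib)$ and $b=\max_{k\in Z_L}(\ell_k-\nu_k)^+$. Then $|(L-\nu)^+|\le C(1+b)$, by Lemma \ref{geom}(d) if $I=\LL$ and trivially if $I=\N^n$. So it suffices to find $\eps>0$ such that, for all $\alpha,N$,
\begin{equation}\label{goal}
2^{[\alpha]\cdot\nu}|\partial^\alpha\theta_L(\xib)|\lesssim2^{-\eps b}\,2^{-N|(\nu-L)^+|}.
\end{equation}

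(i) With $\etab=2^{-L}\xib$, the left side is $2^{[\alpha]\cdot(\nu-L)}|\partial^\alpha g_L(\etab)|$. If $\nu_i>\ell_i$, choose $j$ with $\nu_i=\log_2|\xib_j|/e(j,i)$. By \eqref{cone}, $\nu_i-\ell_i<\log_2|\etab_j|/e(j,i)+1$. Hence $2^{|(\nu-L)^+|}\lesssim(1+\|\etab\|)^C$, and the decay of $\partial^\alpha g_L$ absorbs any power of this quantity. It remains to gain $2^{-\lambda b}$ when $b=\ell_k-\nu_k>0$, $k\in D_L$. If $[\alpha]_k\ne0$, the gain comes from the factor $2^{[\alpha]_k(\nu_k-\ell_k)}$. Otherwise $\partial^\alpha g_L$ vanishes on $\{\etab_k=0\}$. As $|\etab_k|\le2^{-b}$, the mean value theorem gives $|\partial^\alpha g_L(\etab)|\lesssim2^{-\lambda b}(1+\|\etab\|)^{-N}$.

(ii) Put $w_i(\alpha)=\sum_je(j,i)[\alpha]_j$. By \eqref{cone},
\begin{equation}\label{w}
[\alpha]\cdot\nu\le w_i(\alpha)\,\nu_i .
\end{equation}
With $\etab=\widehat\delta^i_{2^{-\ell_i}}\xib$, the $i$-th factor $\gamma_i$ of $\theta_L$ therefore satisfies
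\[
2^{[\alpha]\cdot\nu}|\partial^\alpha\gamma_i(\xib)|\le2^{w_i(\alpha)(\nu_i-\ell_i)}|\partial^\alpha g_{i,L}(\etab)| .
\]
If $\nu_i>\ell_i$, then $\widehat N_i(\etab)=2^{\nu_i-\ell_i}$, so the right side is $O(2^{-N(\nu_i-\ell_i)})$. If $\nu_i\le\ell_i$, it is $O(1)$ and $\widehat N_i(\etab)\le2^{\nu_i-\ell_i}$. In that case it is even $O(2^{-\eps(\ell_i-\nu_i)})$, with $\eps=\lambda\min_{j,k}e(j,k)$, provided that $\alpha\ne0$ or $g_{i,L}(0)=0$. Leibniz's rule now gives \eqref{goal}.
\end{proof}

\begin{corollary}\label{types}
The families \eqref{fam1} and \eqref{fam2} are admissible and nondegenerate.
\end{corollary}

\begin{proof}
Lemma \ref{ex} applies, since $\ell_k\ge1$ for $k\in D_L$. Moreover $|u_{i,\ell}(\xib)-1|\le C_{\xib}2^{-\eps\ell}$, so $\sum_\ell v_{i,\ell}$ converges absolutely to $1$. By telescoping, the function in \eqref{fam1} equals $\sum_{J\in\TT_L}\prod_iv_{i,j_i}$. Lemma \ref{geom}(c) then shows that both families have sum $1$.
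\end{proof}

\subsection{Two special families}\label{special}
Let $\chi=(\chi_L)_{L\in\LL}$ be a family of tensor type in which $\widehat{\varphi_{i,\ell}}$ is independent of $\ell$, equals $1$ for $|\xib_i|\le1$ and vanishes for $|\xib_i|\ge2$. Then $|\pi(\xib)-J|\le1$ on the support of $\prod_iv_{i,j_i}$. By Lemma \ref{geom}(c) there is $c_0$ such that
\begin{equation}\label{suppchi}
|\nu(\xib)-L|\le c_0\quad\text{on }\supp\chi_L .
\end{equation}
The function $\chi_L(2^L\etab)$ depends only on $D_L$. On its support $|\etab_i|\le2$ for all $i$, and $|\etab_k|\ge1/2$ for $k\in D_L$.

The second family has compactly supported kernels. Take $0\le\phi_i\in C_c^\infty(\R^{d_i})$ with integral $1$, and let $\psi_i=\Delta\phi_i$, where $\Delta$ is the Euclidean Laplacian. For $L\in\LL$ put
\[
K_L=\bigotimes_{i=1}^nK_{L,i},\qquad K_{L,i}=\begin{cases}\psi_i^{(-\ell_i)}&\text{if }i\in D_L,\\ \phi_i^{(-\ell_i)}&\text{if }i\notin D_L.\end{cases}
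\]
We take the supports of the $\phi_i$ so small that $\widehat{\phi_i}\neq0$ on $\{|\xib_i|\le2\}$ and
\begin{equation}\label{suppK}
\overline R+\supp K_L\subseteq2^\tau\circ R\qquad\text{whenever }L(R)\le L .
\end{equation}
The function $\widehat{K_L}(2^L\etab)$ depends only on $D_L$, and has no zero on the support of $\chi_L(2^L\etab)$. So $(\widehat{K_L})$ is nondegenerate. By Lemma \ref{ex}(i), both $(\widehat{K_L})$ and $\zeta_L=\chi_L/\widehat{K_L}$ are admissible. Since $\sum_L\chi_L=1$,
\begin{equation}\label{repro}
f=\sum_{L\in\LL}K_L*T_{\zeta_L}f\qquad\text{in }\Sch',\ \text{ for every }f\in\Sch' .
\end{equation}

\section{$L^1$-equivalence of square functions}\label{S5}

For $L\in\N^n$ put
\[
W_L(\x)=(1+\|2^L\x\|)^{2d+2},\qquad P_Lg(\x)=\sup_{\y}\frac{|g(\x-\y)|}{W_L(\y)},\qquad
S^*_\theta f=\Big(\sum_{L\in I}(P_LT_{\theta_L}f)^2\Big)^{1/2}.
\]
Note that $W_L(\x+\y)\le W_L(\x)W_L(\y)$ and $W_J\le2^{C|(J-L)^+|}W_L$. Clearly $S_\theta f\le S^{\rm PP}_\theta f\lesssim S_\theta^*f$. From now on we use the norm
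\[
\|f\|_{\hE}=\|S^*_\chi f\|_1 .
\]
By Corollary \ref{types}, the next theorem shows that (a) and (b) in Theorem \ref{main} are comparable to it.

\begin{theorem}\label{equiv}
Let $\theta$ be admissible and $f\in\Sch'$. Then $S^*_\theta f\lesssim S^*_\chi f$ pointwise. If $\theta$ is also nondegenerate, then $\|f\|_{\hE}\lesssim\|S_\theta f\|_1$.
\end{theorem}

\begin{lemma}\label{kernel}
Suppose that $\mu$ is supported where $|\nu(\xib)-J|\le3c_0$, and that $|\partial^\alpha\mu|\le C_\alpha2^{-[\alpha]\cdot J}$ for all $\alpha$. If $g$ is continuous and of polynomial growth, then
\[
P_JT_\mu g\le C\,P_Jg\qquad\text{and}\qquad P_JT_\mu g\le C\,2^{q\cdot J}\,W_J^{-1}*|g| .
\]
The constant $C$ is a fixed multiple of the maximum of finitely many $C_\alpha$.
\end{lemma}

\begin{proof}
Since $|\xib_i|\le2^{\nu_i(\xib)}$, the function $\mu(2^J\cdot)$ is supported in a fixed ball, and its derivatives are bounded by the $C_\alpha$. So the kernel of $T_\mu$ is at most $C2^{q\cdot J}W_J^{-2}$ in modulus. Using $W_J(\z)\le W_J(\y)W_J(\z-\y)$ we get
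\[
\frac{|T_\mu g(\x-\y)|}{W_J(\y)}\le C\int\frac{2^{q\cdot J}}{W_J(\z-\y)}\,\frac{|g(\x-\z)|}{W_J(\z)}\,d\z .
\]
For the first inequality bound the second quotient by $P_Jg(\x)$. For the second use $W_J(\z-\y)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{equiv}]
Write $f_J=T_{\chi_J}f$ and $F_L=T_{\theta_L}f$.

\smallskip\noindent\emph{Upper bound.} By \eqref{suppchi}, $\widetilde\chi_J=\sum_{|J'-J|\le2c_0}\chi_{J'}$ equals $1$ on $\supp\chi_J$. Hence $F_L=\sum_{J\in\LL}T_{\theta_L\widetilde\chi_J}f_J$ pointwise. By \eqref{adm}, Lemma \ref{kernel} applies to $\theta_L\widetilde\chi_J$ with constants $O(2^{-\eps|L-J|-N|(J-L)^+|})$ for every $N$. Taking $N$ large,
\[
P_LF_L\le\sum_J2^{C|(J-L)^+|}P_JT_{\theta_L\widetilde\chi_J}f_J\lesssim\sum_J2^{-\eps|L-J|}P_Jf_J .
\]
Young's inequality on $\Z^n$ gives $S_\theta^*f\lesssim S^*_\chi f$.

\smallskip\noindent\emph{Lower bound.} If $|\theta_L(\xib)|\ge c$, then $|L-\nu(\xib)|$ is bounded, by \eqref{adm}. So there is $N_0$ such that $\Theta_J=\sum_{|L-J|\le N_0}|\theta_L|^2\ge c^2$ on $\supp\chi_J$. The functions $\mu_{J,L}=\chi_J\overline{\theta_L}/\Theta_J$ satisfy the hypotheses of Lemma \ref{kernel} uniformly, and $f_J=\sum_{|L-J|\le N_0}T_{\mu_{J,L}}F_L$. Therefore
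\begin{equation}\label{low}
P_Jf_J\lesssim\sum_{|L-J|\le N_0}2^{q\cdot L}\,W_L^{-1}*|F_L| .
\end{equation}
Now $|F_L(\x-\z)|^{1/2}\le W_L(\z)^{1/2}P_LF_L(\x)^{1/2}$, and $2^{q\cdot L}W_L^{-1/2}*|g|\lesssim Mg$. So each term in \eqref{low} is at most a constant times $(P_LF_L)^{1/2}M(|F_L|^{1/2})$. By the Cauchy--Schwarz inequality in $L$,
\[
S^*_\chi f\lesssim(S^*_\theta f)^{1/2}\Big(\sum_L\big(M(|F_L|^{1/2})\big)^4\Big)^{1/4}.
\]
Integrate, and use the Cauchy--Schwarz inequality in $\x$, the upper bound, and \eqref{FS} with $p=2$, $s=4$. The result is
\[
\|f\|_{\hE}\lesssim\|f\|_{\hE}^{1/2}\,\|S_\theta f\|_1^{1/2}.
\]
This proves the claim if $\|f\|_{\hE}<\infty$.

In general, suppose that $S_\theta f\in L^1$. Let $\omega\in C_c^\infty$ equal $1$ near $0$, and put $f^r=T_{\omega(\cdot/r)}f$. The kernel of this operator has $L^1$ norm independent of $r$, so $\|S_\theta f^r\|_1\lesssim\|S_\theta f\|_1$ by Minkowski's inequality. Only finitely many of the functions $P_JT_{\chi_J}f^r$ are nonzero, and each is integrable by \eqref{low}. Hence $\|f^r\|_{\hE}$ is finite, and so it is $\lesssim\|S_\theta f\|_1$. For each $J$ we have $T_{\chi_J}f^r=f_J$ when $r$ is large, and Fatou's lemma finishes the proof.
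\end{proof}

\section{Decomposition of $\hE(\R^d)$ into atoms}\label{S6}

\begin{theorem}\label{decomp}
Every $f\in\hE$ can be written in $\Sch'$ as $\sum_j\beta_ja_j$, where the $a_j$ are $(S_j,\tau)$-atoms and $\sum_j|\beta_j|\lesssim\|f\|_{\hE}$.
\end{theorem}

\begin{proof}
For $L\in\LL$ and $R\in\D^L$ put
\[
F_L=T_{\zeta_L}f,\qquad c_R=\sup_R|F_L|,\qquad f_R=K_L*(\one_RF_L),
\]
and let $G=(\sum_Rc_R^2\one_R)^{1/2}=S^{\rm PP}_\zeta f$. By Theorem \ref{equiv}, $\|G\|_1\lesssim\|f\|_{\hE}$. Each $f_R$ is supported in $2^\tau\circ R$ and has cancellation in $\x_k$ for $k\in D_L$. For $g\in\Sch$,
\[
\sum_{R\in\D^L}|\langle f_R,g\rangle|\le\|F_L\|_1\,\|K_L(-\,\cdot)*g\|_\infty\le C_g2^{-\eps|L|}\|G\|_1 .
\]
So by \eqref{repro} $f=\sum_Rf_R$ in $\Sch'$, and this series may be regrouped freely. Since $\sum_L|\widehat{K_L}|^2\lesssim1$, Plancherel's theorem and the Cauchy--Schwarz inequality give, for any family $\DD$ of rectangles,
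\begin{equation}\label{L2}
\Big\|\sum_{R\in\DD}f_R\Big\|_2^2\lesssim\sum_L\Big\|\sum_{R\in\DD\cap\D^L}\one_RF_L\Big\|_2^2\le\sum_{R\in\DD}c_R^2|R| .
\end{equation}

Discard the rectangles with $c_R=0$, and let $O_j=\{G>2^j\}$ for $j\in\Z$. Since $G\ge c_R$ on $R$ and $G\in L^1$, there is a largest integer $j(R)$ such that $|R\cap O_{j(R)}|>|R|/2$. Fix $j$ and $S$, and divide the rectangles $R\in\D_S$ with $j(R)=j$ into groups as follows.
\begin{enumerate}[(1)]
\item If $D(S)$ has at least two elements, group them according to the unit cube $Q\in\D^0$ that contains them.
\item Otherwise $\LL_S$ is totally ordered, by Lemma \ref{geom}(a). So any two of the rectangles are disjoint, or the one with the finer scale lies in the other. Group them according to the maximal one that contains them.
\end{enumerate}
Let $U_\GG$ be the union of the rectangles of a group $\GG$. For fixed $j$ and $S$ these sets are disjoint and lie in $\{M\one_{O_j}>1/2\}$, so their measures add up to at most $C|O_j|$. Put $\beta_\GG=C_12^j|U_\GG|$, with $C_1$ a large constant. Summing over all groups,
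\[
\sum_\GG\beta_\GG\lesssim\sum_j2^j|O_j|\lesssim\|G\|_1\lesssim\|f\|_{\hE}.
\]

It remains to check that $a_\GG=\beta_\GG^{-1}\sum_{R\in\GG}f_R$ is an $(S,\tau)$-atom. For $R\in\GG$ we have $|R|\le2|R\setminus O_{j+1}|$, whence
\[
\sum_{R\in\GG}c_R^2|R|\le2\int_{U_\GG\setminus O_{j+1}}G^2\le2^{2j+3}|U_\GG| .
\]
By \eqref{L2}, if $C_1$ is large enough, every partition $\{\DD_i\}$ of $\GG$ satisfies
\[
\sum_i\Big\|\beta_\GG^{-1}\sum_{R\in\DD_i}f_R\Big\|_2^2\le\frac1{2|U_\GG|}.
\]
In case (1), choose an open set $\Omega$ with $U_\GG\subseteq\Omega\subseteq2^\tau\circ Q$ and $|\Omega|\le2|U_\GG|$. The pre-atoms are $\beta_\GG^{-1}f_R$ for $R\in\GG$, and $0$ for the other rectangles in $\Omega$. In case (2), $U_\GG$ is a rectangle of $\D_S$, and $a_\GG$ is supported in $2^\tau\circ U_\GG$ by \eqref{suppK}. It has the required size and cancellation.
\end{proof}

\section{Atoms lie in $\hE(\R^d)$}\label{S7}

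\begin{theorem}\label{atoms}
There is $C$ such that $\|a\|_1+\|a\|_{\hE}\le C$ for every $(S,\tau)$-atom $a$.
\end{theorem}

Let $D=D(S)$. An atom of the first kind in Definition \ref{atom} satisfies (1)--(3) with $\Omega=R$ and a single pre-atom, so we treat all atoms together. Finite partial sums of $\sum a_R$ also satisfy (1)--(3), and they converge to $a$ in $L^2$. By Fatou's lemma we may therefore assume that the sum is finite and nonempty. By Theorem \ref{equiv}, $\|a\|_{\hE}\lesssim\|S_Ka\|_1$, where
\[
S_Ka=\Big(\sum_{J\in\LL}|K_J*a|^2\Big)^{1/2}.
\]

For $B\subseteq D$, write $J_B=(j_k)_{k\in B}$. For $V,r\in\N^B$ put
\[
a_{B,V}=\sum_{R:\ L(R)_B=V}a_R,\qquad G_{B,r}=\Big(\sum_{J\in\LL}|K_J*a_{B,J_B+r}|^2\Big)^{1/2}.
\]
If $B=\emptyset$ there is just one $r$, with $|r|=0$ and $G_{\emptyset,r}=S_Ka$.

\begin{lemma}\label{point}
There are $\Lambda>1$, independent of $a$, and increasing sets $\Omega_t$, $t\in\N$, with $|\Omega_t|\lesssim\Lambda^{2dt}|\Omega|$, such that all pre-atoms are supported in $\Omega_0$ and
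\[
S_Ka\le\sum_{B\subseteq D}\ \sum_{r\in\N^B}\one_{\Omega_{|r|}}\,G_{B,r}.
\]
\end{lemma}

\begin{proof}
Let $R$ have scale $L$, so that $D_L=D$, and let $J\in\LL$. If $\ell_k-j_k\le t$ for all $k\in D$, then Lemma \ref{geom}(d) gives $\ell_i-j_i\le C(1+t)$ for \emph{all} $i$. For a suitable $\Lambda\ge2^\tau$, it follows that $K_J*a_R$ is supported in $\Lambda^{t+1}R$, the concentric box with sides $\Lambda^{t+1}$ times as long. Let $\Omega_t=\bigcup_R\Lambda^{t+1}R$. On this set $M\one_\Omega\ge\Lambda^{-d(t+1)}$, so the bound for $|\Omega_t|$ follows from the $L^2$-boundedness of $M$.

Given $\x$, let $t$ be the least integer with $\x\in\Omega_t$. If $t=0$, the term $B=\emptyset$ gives the inequality. If $t\ge1$, then $\x\notin\Omega_{t-1}$. So $K_J*a_R(\x)=0$ unless $\ell_k-j_k\ge t$ for some $k\in D$. By inclusion--exclusion,
\[
K_J*a(\x)=\sum_{\emptyset\neq B\subseteq D}(-1)^{|B|+1}\sum_{\substack{r\in\N^B\\ \min_kr_k\ge t}}K_J*a_{B,J_B+r}(\x).
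\]
For each $r$ that occurs, $\x\in\Omega_t\subseteq\Omega_{|r|}$. Now take the $\ell^2$ norm in $J$.
\end{proof}

\begin{lemma}\label{Lp}
For $1<p\le2$ we have $\|G_{B,r}\|_p\le C_p\,2^{-\lambda|r|}\,|\Omega|^{1/p-1}$.
\end{lemma}

\begin{proof}
Let $R_B$ be the projection of $R$ to the variables $\x_B$, considered with its scale $L(R)_B$. For each such projection $Q$ put $b_Q=\sum_{R_B=Q}a_R$. This function has cancellation in each $\x_k$, $k\in B$. It vanishes unless $\x\in\Omega_0$ and $\x_B\in2^\tau\circ Q$. By H\"older's inequality and condition (3),
\begin{equation}\label{bQ}
\Big\|\Big(\sum_Q|b_Q|^2\Big)^{1/2}\Big\|_p\le|\Omega_0|^{1/p-1/2}\Big(\sum_Q\|b_Q\|_2^2\Big)^{1/2}\lesssim|\Omega|^{1/p-1}.
\end{equation}

There are finitely many possible sets $D_J$. So we may restrict the sum defining $G_{B,r}$ to those $J$ with $D_J=D'$, where $D'$ is fixed. Let $H=D'\setminus B$. In the variables $\x_H$, convolution with $K_J$ is the operator $\Psi_{J_H}$ of \eqref{LP}. As $H$ is disjoint from $B$, the function $\Psi_{J_H}b_Q$ keeps the cancellation and the support of $b_Q$ in the variables $\x_B$. Hence, if $Q$ has center $(\mathbf c_k)_{k\in B}$,
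\begin{multline*}
K_J*b_Q(\x)=\int\prod_{k\in B}\big[K_{J,k}(\x_k-\y_k)-K_{J,k}(\x_k-\mathbf c_k)\big]\\
\times\prod_{i\notin B\cup H}K_{J,i}(\x_i-\y_i)\ \Psi_{J_H}b_Q(\x_H,\y_{H^c})\,d\y_{H^c}.
\end{multline*}
Suppose that $Q$ has scale $J_B+r$. On the support of the integrand, $\|2^{j_k}\cdot(\y_k-\mathbf c_k)\|\lesssim2^{-\lambda r_k}$. So the $k$-th bracket is $O(2^{-\lambda r_k}2^{q_kj_k})$, and it vanishes unless $\|2^{j_k}\cdot(\x_k-\y_k)\|\le C$. Thus $|K_J*b_Q(\x)|$ is at most $C2^{-\lambda|r|}$ times the average of $|\Psi_{J_H}b_Q(\x_H,\cdot)|$ over a box centered at $\x_{H^c}$ and independent of $Q$. The sets $2^\tau\circ Q$ of a given scale have bounded overlap. Summing over $Q$, we obtain almost everywhere
\[
|K_J*a_{B,J_B+r}|\lesssim2^{-\lambda|r|}\,M\Big[\Big(\sum_{Q\text{ of scale }J_B+r}|\Psi_{J_H}b_Q|^2\Big)^{1/2}\Big].
\]
The pair $(Q,J_H)$ determines $J_B$ and $J_H$, hence $J_{D'}$, and hence $J$ by Lemma \ref{geom}(a). So each pair occurs at most once when we sum over $J$. By \eqref{FS}, the part of $G_{B,r}$ under consideration has $L^p$ norm at most
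\[
C_p\,2^{-\lambda|r|}\Big\|\Big(\sum_Q\sum_{V\in\N^H}|\Psi_Vb_Q|^2\Big)^{1/2}\Big\|_p .
\]
The lemma now follows from \eqref{LP} and \eqref{bQ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{atoms}]
First, $\|a\|_1\le|\Omega_0|^{1/2}\|a\|_2\lesssim1$. Next fix $p\in(1,2]$ so close to $1$ that $\Lambda^{2d(1-1/p)}<2^\lambda$. The two lemmas and H\"older's inequality give
\[
\|S_Ka\|_1\le\sum_{B,r}|\Omega_{|r|}|^{1-1/p}\,\|G_{B,r}\|_p\lesssim\sum_{B,r}\big(\Lambda^{2d(1-1/p)}2^{-\lambda}\big)^{|r|}\lesssim1 .\qedhere
\]
\end{proof}

If $f=\sum_j\beta_ja_j$ in $\Sch'$, then $S_\chi^*f\le\sum_j|\beta_j|S^*_\chi a_j$ pointwise. So Theorems \ref{decomp} and \ref{atoms} show that (c) in Theorem \ref{main} is comparable to $\|f\|_{\hE}$. They also show that the atomic series converges in $L^1$, and therefore
\begin{equation}\label{L1}
\|f\|_1\lesssim\|f\|_{\hE}.
\end{equation}

\section{Singular integrals and Riesz transforms}\label{S8}

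\begin{theorem}\label{riesz}
If $m\in\mathcal M_\infty(\bfE)$, then $T_m$ is bounded on $\hE$, with norm controlled by finitely many of the constants of $m$. Moreover $\|f\|_{\hE}\sim\sum_{\mathbf h}\|\mathcal R_{\mathbf h}f\|_1$ for all $f\in\Sch'$.
\end{theorem}

For the Riesz transforms we quote, as does \cite{HNR}, two facts from one-parameter theory. Let $H^1_i$ be the Hardy space on $\R^d$ for the dilations $\widehat\delta^i$.
\begin{enumerate}[(A)]
\item If $|\partial^\alpha m|\le C_\alpha\widehat N_i^{-w_i(\alpha)}$ for all $\alpha$, then $T_m$ maps $H^1_i$ to $L^1$, with norm controlled by the $C_\alpha$. See \cite[Ch.~6]{FoS}.
\item (Christ and Geller \cite{CG}.) Let $m_0=1,m_1,\dots,m_d$ be multipliers with real kernels, smooth away from $0$ and $\widehat\delta^i$-homogeneous of degree $0$. Suppose that for each unit vector $v\in\R^{d+1}$ there are multipliers $\mu_0,\dots,\mu_d$ with the same three properties such that $\sum m_h\mu_h=1$ and $\sum v_h\mu_h=0$. Then $\|g\|_{H^1_i}\lesssim\sum_h\|T_{m_h}g\|_1$ for $g\in L^1$.
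\end{enumerate}
The hypothesis of (B) holds for $m_h=\sqrt{-1}\,\xi_h\|\xib\|_{(i)}^{-\lambda_he(j,i)}$, $h\in E_j$. Indeed, for $\xib\ne0$ the vector $\mathbf m=(m_0,\dots,m_d)$ is not a complex multiple of a real vector. So $\mathbf m^\perp=\mathbf m-(\mathbf m\cdot v)v$ never vanishes, and we can take $(\mu_h)=\overline{\mathbf m^\perp}/\|\mathbf m^\perp\|^2$.

\begin{proof}[Proof of Theorem \ref{riesz}]
The family $m\chi=(m\chi_L)$ is admissible, and $S^*_\chi T_mf=S^*_{m\chi}f$. So the first assertion follows from Theorem \ref{equiv}. By homogeneity $|\partial^\alpha\sigma_{i,h}|\lesssim2^{-w_i(\alpha)\nu_i}$, and then $\sigma_{i,h}\in\mathcal M_\infty(\bfE)$ by \eqref{w}. With \eqref{L1} this gives $\|\mathcal R_{\mathbf h}f\|_1\lesssim\|f\|_{\hE}$.

Conversely, suppose that all $\mathcal R_{\mathbf h}f$ are in $L^1$. Let $\theta$ be the family \eqref{fam2} with $\widehat{\rho_{i,\ell}}=\omega_i$. For signs $\epsilon_{i,\ell}$ put $\gamma_i=\sum_{\ell\le N}\epsilon_{i,\ell}v_{i,\ell}$. These multipliers satisfy the hypothesis of (A), and $\gamma_i\omega_i$ is bounded in $C_c^\infty$, uniformly in $N$ and in the signs. Split $g\in L^1$ as $T_{\omega_i}g+T_{1-\omega_i}g$, and apply (A) and (B) to the second term. We get
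\[
\|T_{\gamma_i}g\|_1\lesssim\|g\|_1+\|T_{1-\omega_i}g\|_{H^1_i}\lesssim\sum_{h=0}^d\|T_{\sigma_{i,h}}g\|_1 .
\]
All these operators commute, so $n$ applications give $\|T_{\gamma_1}\cdots T_{\gamma_n}f\|_1\lesssim\sum_{\mathbf h}\|\mathcal R_{\mathbf h}f\|_1$. Average over the signs, use the $n$-fold Khintchine inequality \cite[Appendix D]{St}, and let $N\to\infty$. This yields $\|S_\theta f\|_1\lesssim\sum_{\mathbf h}\|\mathcal R_{\mathbf h}f\|_1$, and Theorem \ref{equiv} applies.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Further comments}\label{S9}

\begin{enumerate}[1.]
\item Item 4 of \cite[\S13]{HNR} asks for a simple class of $L^1$-equivalent square functions containing both the tensor and the convolution types. The admissible nondegenerate families form such a class. It contains every family as in Lemma \ref{ex}(i) with sum $1$, whether or not its members are tensor products. The one-sided estimates of \cite[\S\S5--6]{HNR}, for families with no nondegeneracy, follow from Lemma \ref{ex} and the first part of Theorem \ref{equiv}.

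\item In the inequality $\|S_{\theta'}f\|_1\le C\|S_\theta f\|_1$ for families of tensor type, our $C$ is linear in a Schwartz bound for $\theta'$ and is uniform over bounded sets of families $\theta$. The independence of $\theta$ stated in \cite[Theorem 5.1]{HNR} has to be read in this sense. Indeed, replacing each $\varphi_{i,\ell}$ in the definition of $\chi$ by $\varphi_{i,\ell}^{(-N)}$ gives $S_\theta f=|f|$ whenever $\widehat f$ is supported where all $|\xib_i|<2^N$. A constant independent of $N$ would then put the Dirac mass in $\hE$, contrary to \eqref{L1}.

\item Density of $L^2\cap\hE$ and stability under cutoffs, which \cite{HNR} proves along the way, are consequences here. The first follows from the atomic decomposition. For the second, let $\eta$ be bounded and Lipschitz. Then
\[
|K_J*(\eta f)-\eta\,(K_J*f)|\lesssim2^{-\lambda\min_ij_i}\,|K_J|*|f| ,
\]
and $\min_ij_i\ge c|J|-1$ on $\LL$ by \eqref{cone}. Hence $\|\eta f\|_{\hE}\lesssim\|f\|_{\hE}+\|f\|_1\lesssim\|f\|_{\hE}$.
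\end{enumerate}

\end{document}
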